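\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\V}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{{\cal F}}
\newcommand{\N}{{\cal N}}
\newcommand{\K}{{\cal K}}
\newcommand{\T}{{\cal T}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE On fully stabilized Minkowski vacua of Type IIB\\[2mm]
orientifolds and $\N=4$ supergravity}\\[10mm]
{\bf Abstract}
\end{center}

{\small
We determine when an $\N=1$ Minkowski vacuum of $D=4$ gauged $\N=4$ supergravity has no massless scalars. For arbitrary gaugings $f_{\alpha MNP}$ and any number $n$ of vector multiplets, this happens if and only if the dilatino shift matrix has rank three and one further invariant is nonzero. Such vacua exist precisely when $n\geq3$, and we list all of them for $n\leq6$. The gauge group is $SO(2,1)^3$, $SO(2,1)^3\times SO(3)$, or the product of $SO(3,1)$ with $SO(4)$, $ISO(3)$ or $SO(3,1)$. The same list gives all fully stabilized supersymmetric Minkowski vacua of the Type IIB orientifold of $T^6/(\Z_2\times\Z_2)$ whose 128 dual fluxes obey the $\N=4$ constraints. We give examples with integer fluxes, and nearby AdS vacua whose scalars are parametrically heavy in AdS units.}

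\tableofcontents

\section{Introduction}

Background fluxes generate a potential for the moduli of a string compactification. On tori, dualities require a large set of geometric and non-geometric fluxes \cite{stw,acfi}, and the resulting superpotential depends on every untwisted modulus. These fluxes are the gaugings of an $\N=4$ supergravity \cite{sw,acr}, so they obey many quadratic constraints. It is natural to ask whether the constraints leave room for a supersymmetric Minkowski vacuum in which all scalars are massive.

Aldazabal, Marqu\'es, N\'u\~nez and Rosabal \cite{amnr} studied moduli stabilization with the full set of constraints in the $\Z_2\times\Z_2$ orientifold. They showed that it fails when electric and magnetic gaugings are proportional, and they excluded generic isotropic Minkowski vacua without primed fluxes. The rest of the parameter space was left undecided. Other no-go results for restricted sets of fluxes are given in \cite{mpt,fgm}, while the stabilized Minkowski vacua of \cite{acfi,gw} were obtained from a weaker set of constraints. Later, the vacua of isotropic geometric $\N=4$ compactifications were classified \cite{dgr}, and Minkowski solutions of ten-dimensional supergravity were conjectured always to have a massless scalar \cite{ahm}. Isolated Minkowski vacua have been found in Landau--Ginzburg orientifolds (see \cite{dlr} and references therein), which have no K\"ahler moduli to begin with.

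Within $\N=4$ supergravity, breaking to $\N=1$ in flat space goes back to Wagemans \cite{wag}, following the introduction of duality angles in \cite{drw}. The no-scale models of \cite{dfv} also realize it, with flat directions. A systematic study of electric gaugings with $\N=2$ vacua was made in \cite{hls}, and the general mass matrices are given in \cite{dlnt}. We know of no earlier criterion for the absence of massless scalars, and of no vacuum of this theory that was shown to be supersymmetric, Minkowski and free of them.\footnote{We have not been able to compare with the individual examples of \cite{wag}. We claim no priority for any single gauging as an $\N=1$ solution.}

Here we replace the partial exclusion arguments by a necessary and sufficient condition, and we solve that condition for $n\leq6$. We assume neither isotropy nor genericity, and we include the scalars that the orbifold would project out. A vacuum is called {\it fully stabilized} if every scalar other than the Goldstone bosons has a positive squared mass. As in \cite{amnr}, the gaugings $\xi_{\alpha M}$ are set to zero throughout.

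Two ideas are borrowed. We fix the vacuum and solve for the gaugings, as in \cite{dgr,di}. We also describe $\N=1$ supersymmetry by an isotropic subalgebra with vanishing moment map, as is done in generalized geometry \cite{astw,adg}.

Section \ref{s2} recalls the relation between fluxes and gaugings. In Section \ref{s3} we derive a formula for the number of massless scalars. Section \ref{s4} contains the criterion, its orbifold version, the list of solutions and explicit examples. Section \ref{s5} summarizes the results and their limits. The Appendix proves that the list is complete.

\section{Type IIB/O3 fluxes as $\N=4$ gaugings}\label{s2}

Let $\V=\R^{6,n}\otimes\C$. We write $x\cdot y$ for its bilinear metric, taken positive on the six graviphoton directions, and $\langle x,y\rangle=x\cdot\bar y$ for the Hermitian form. The gaugings are two real 3-forms $f_\pm$ obeying \cite{sw}
\begin{equation}
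f_{\alpha R[MN}f_{\beta PQ]}{}^R=0\ ,\qquad
\epsilon^{\alpha\beta}f_{\alpha MNR}f_{\beta PQ}{}^R=0\ .\label{qc}
\end{equation}
At a given value of the axio-dilaton $s=\ii S$, put $\F=(f_+-sf_-)/\sqrt{{\rm Im}\,s}$. At nearby values this form is proportional to $\F+z\bar\F$, where $z$ is a holomorphic coordinate. We define two brackets by
\begin{equation}
[x,y]\cdot u=\F(x,y,u)\ ,\qquad [x,y]'\cdot u=\bar\F(x,y,u)\ .
\end{equation}
Complex conjugation exchanges them. The operators $\ad x=[x,\cdot\,]$ and $\ad'x=[x,\cdot\,]'$ span the complexification $\g_\C$ of the gauge algebra $\g\subset\mathfrak{so}(6,n)$. When naming gauge groups we omit abelian factors that act trivially.

The constraints (\ref{qc}) say that $\g_\C$ acts by derivations of both brackets and that
\begin{equation}
[x,[y,u]']=[x,[y,u]]'\ ,\qquad\hbox{equivalently}\qquad
[x,y]\cdot[u,v]'=[x,y]'\cdot[u,v]\ .\label{anti}
\end{equation}
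By (\ref{anti}), the pairs $([u,v],[u,v]')$ span an isotropic subspace for the natural symplectic form on $\V\oplus\V$. This subspace is the image of the transpose of the map $(x,y)\mapsto\ad x+\ad'y$. Hence
\begin{equation}
\dim\g\leq n+6\ .\label{dimg}
\end{equation}

The O3 orientifold of $T^6$ has $n=6$. The orbifold group $\Gamma=\Z_2\times\Z_2$ splits $\V=\V_1\oplus\V_2\oplus\V_3$ into three spaces of signature $(2,2)$. The 128 invariant fluxes $F,H,Q,P,F',H',Q',P'$ are the components of $f_\pm$ with one index in each $\V_i$. The fields $s$, $t_i=\ii T_i$ and $u_i=\ii U_i$ lie in the upper half plane, and the superpotential of \cite{acfi,amnr} is
\begin{equation}
W=(f_+-sf_-)(p_1,p_2,p_3)\ ,\qquad p_i=(1,t_i,u_i,t_iu_i)\in\V_i\ .\label{W7}
\end{equation}
It is the general real polynomial of degree at most one in each of the seven fields. The $p_i$ are null, and their components in an orthonormal frame are
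\begin{equation}
(\alpha_i,\beta_i,\gamma_i,\delta_i)=(1+t_iu_i,\ t_i+u_i,\ 1-t_iu_i,\ t_i-u_i)\ ,\label{abc}
\end{equation}
with metric $(-,+,+,-)$. Imposing (\ref{qc}) means that the fluxes carry no seven-brane or KK-monopole charge. The D3 charge is unconstrained.

\section{$\N=1$ Minkowski vacua of gauged $\N=4$ supergravity}\label{s3}

\subsection{Spontaneous breaking to $\N=1$}

The vector multiplet scalars select a positive 6-plane in $\R^{6,n}$. A direction in the ${\bf4}$ of $SU(4)$, which we label by 4, selects a complex structure on that plane. Together they define a subspace $L\subset\V$ with a basis
\begin{equation}
p_i\cdot p_j=0\ ,\qquad\langle p_i,p_j\rangle=\delta_{ij}\ ,\qquad i,j=1,2,3\ .
\end{equation}
Then $\V=L\oplus\bar L\oplus N$ with $N$ negative definite. We identify $N$ with $L^\perp/L$, where $\perp$ refers to the bilinear metric. Define
\begin{equation}
W=\F(p_1,p_2,p_3)\ ,\quad D=\sum_i[p_i,\bar p_i]\ ,\quad
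v_1=[p_2,p_3]\ ,\quad w_1=[p_2,p_3]'\ ,
\end{equation}
and the other $v_i,w_i$ by cyclic permutation.

Decompose the shift matrices of \cite{sw} under $U(3)$. The gravitino shifts $A_1^{44}$ and $A_1^{4k}$ are proportional to $W$ and $D\cdot p_k$. The dilatino shifts $A_2^{44}$ and $A_2^{4k}$ are the same expressions with $\F\to\bar\F$. The gaugino shifts along the direction 4 are the $N$-components of $v_i$ and $D$. The $44$ component of the supersymmetric Ward identity therefore reads
\begin{align}
V={}&c_1|\bar\F(p_1,p_2,p_3)|^2+c_2\sum_i\|v_i^N\|^2+c_3\|D^N\|^2
+c_4\sum_k|D\cdot\bar p_k|^2\nonumber\\
&-c_5\sum_k|D\cdot p_k|^2-c_6|W|^2\ ,\label{ward}
\end{align}
with positive constants whose values we shall not need. The direction 4 is an unbroken supersymmetry of a Minkowski vacuum exactly when all these shifts vanish, that is, when
\begin{equation}
v_i=m_{ij}p_j\ ,\qquad w_i=a_{ij}p_j+\omega_i\quad(\omega_i\in N)\ ,\qquad D=0\ .\label{vac}
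\end{equation}
In particular $L$ is a subalgebra for the unprimed bracket, and $N$ is an $L$-module.

The matrices $m$ and $a$ are symmetric because $D=0$. Up to conjugation and normalization they are the remaining $3\times3$ blocks of $A_2$ and $A_1$. Thus the vacuum has exactly $\N=1$ supersymmetry if and only if $\det a\neq0$, and this is what we mean by an $\N=1$ vacuum. A $U(3)$ rotation brings $m$ to the form ${\rm diag}(m_1,m_2,m_3)$.

Equation (\ref{anti}) gives two identities that we use repeatedly:
\begin{equation}
[x,w_i]=[x,v_i]'\ ,\qquad\langle w_i,w_j\rangle=\langle v_i,v_j\rangle\ .\label{key}
\end{equation}
The second implies $aa^\dagger\geq mm^\dagger$, so $\det m\neq0$ forces $\det a\neq0$.

\subsection{Counting massless scalars}

Assume $\det a\neq0$. A variation of the pair $(s,L)$ is a vector $\Phi=(z;\varphi_1,\varphi_2,\varphi_3)$, where $\varphi_i=\delta p_i\in N\oplus\bar L$ and $\varphi_i\cdot p_j$ is antisymmetric. These vectors form a space $\T=\T_0\oplus\T_1$. Here $\T_0=\C\oplus N^3$ describes the scalars, and the three-dimensional space $\T_1$ rotates the chosen spinor direction. The Hermitian form
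\begin{equation}
G(\Phi,\Phi')=z\bar z'-\sum_i\langle\varphi_i,\varphi'_i\rangle
\end{equation}
is positive on $\T_0$ and negative on $\T_1$.

Each $X\in\g_\C$ generates a vector $X_L\in\T$. Let ${\cal O}$ and ${\cal O}_\C$ be the images of $\g$ and $\g_\C$. The first derivatives of $W$ on $\T$ are $\bar\F(p_1,p_2,p_3)$, $v_i^N$ and $D\cdot p_k$, and they vanish at the vacuum together with $W$. Let $\K\subset\T$ be the kernel of the holomorphic Hessian of $W$. Gauge invariance gives ${\cal O}_\C\subset\K$.

We claim that {\it the massless physical scalars form the complex space $\K/{\cal O}_\C$.} This needs an argument, because both $G$ and (\ref{ward}) are indefinite. For $X=\ad x+\ad'y$ define
\begin{equation}
{\cal P}(X)=\sum_i\langle Xp_i,p_i\rangle=x\cdot D-y\cdot\bar D\ .\label{mom}
\end{equation}
It vanishes at the vacuum, and its variation is
\begin{equation}
\delta{\cal P}(X)=G(\Phi,\bar X_L)-G(X_L,\Phi)\ .\label{dmom}
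\end{equation}
So $\delta D=0$ if and only if ${\rm Im}\,G(\Phi,{\cal O})=0$. Real gauge transformations preserve $D=0$, and hence ${\rm Im}\,G$ vanishes on ${\cal O}$.

Let ${\cal Z}=\{(\ad'\bar p)_L:p\in L\}$. Since $[\bar p_k,p_i]'\cdot p_j=\epsilon_{ijl}a_{lk}$, this complex space has dimension three and $\T=\T_0\oplus{\cal Z}$. It lies in ${\cal O}$, because $\ad p+\ad'\bar p$ is real and $\ad p$ preserves $L$. Therefore $G({\cal Z},{\cal O})=0$, and ${\cal Z}$ is a maximal null subspace. It follows that $G$ is positive definite on ${\cal Z}^\perp/{\cal Z}$ and that $\T={\cal Z}^\perp\oplus\T_1$, with complements now taken with respect to $G$.

Setting $X=\ad p_k$ in (\ref{dmom}) shows that ${\cal Z}^\perp$ is the space where $\delta(D\cdot p_k)=0$. Thus $\K\subset{\cal Z}^\perp$, and every scalar fluctuation has a unique lift to ${\cal Z}^\perp$. Along this lift the negative terms in (\ref{ward}) are of fourth order. The zero modes of $V$ are therefore the $\Phi\in\K$ with $\delta D=0$. In the positive Hermitian space $\K/{\cal Z}$, they form the direct sum of ${\cal O}/{\cal Z}$ and the orthogonal complement of ${\cal O}_\C/{\cal Z}$. Removing the Goldstone directions ${\cal O}$ proves the claim.

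Since ${\cal Z}\subset\K$, we have $\K=\K_0\oplus{\cal Z}$, where $\K_0$ is the kernel of the Hessian restricted to $\T_0$. For $\varphi_i\in N$ the vectors $p_i+\varphi_i-\frac12(\varphi_i\cdot\varphi_j)\bar p_j$ span an isotropic plane. Inserting them in $\F+z\bar\F$ gives the quadratic term
\begin{equation}
W^{(2)}=z\sum_iw_i\cdot\varphi_i+\sum_{\rm cyclic}\F(\varphi_1,\varphi_2,p_3)
-\frac12\sum_im_i\,\varphi_i\cdot\varphi_i\ .\label{W2}
\end{equation}
Hence $\K_0$ is defined by
\begin{align}
&[\varphi_2,p_3]+[p_2,\varphi_3]-m_1\varphi_1+z\,w_1=0\quad\hbox{in }N\ ,
\qquad\hbox{and cyclic permutations}\ ,\label{k1}\\
&\ell(\varphi)\equiv\sum_iw_i\cdot\varphi_i=0\ .\label{k2}
\end{align}
For $z=0$, (\ref{k1}) says that $\varphi$ is a 1-cocycle of $L$ with values in $N$. The coboundaries $\varphi_i=[y,p_i]$, $y\in N$, are gauge directions, so they satisfy (\ref{k2}) as well.

Let $\mathfrak s\subset\g_\C$ be the stabilizer of $L$. It contains $\ad L$, which has dimension three because $\det a\neq0$. The number of massless complex scalars is $n_0=\dim\K_0+3-\dim\g+\dim\mathfrak s$. We write it as
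\begin{equation}
n_0=(\dim\K_0-n)+(n+6-\dim\g)+(\dim\mathfrak s-3)\ .\label{count}
\end{equation}
The last two terms are non-negative, by (\ref{dimg}) and the preceding remark.

\section{Analysis of complete moduli stabilization}\label{s4}

\subsection{General results}

\begin{thm}\label{t1}
Consider an $\N=1$ Minkowski vacuum of gauged $\N=4$ supergravity with any number $n$ of vector multiplets. It is fully stabilized if and only if
\begin{equation}
\det m\neq0\qquad\hbox{and}\qquad\Delta\equiv(m^{-1})_{ij}\,w_i\cdot w_j\neq0\ .\label{crit}
\end{equation}
If $\det m\neq0$ and $\Delta=0$, exactly one complex scalar is massless. Fully stabilized $\N=1$ Minkowski vacua exist if and only if $n\geq3$.
\end{thm}

We first exclude $\det m=0$ and then treat the case of maximal rank.

\subsubsection{Exclusion of degenerate dilatino shifts}

Suppose $m_i=0$. By (\ref{key}), $w_i$ is central for the unprimed bracket and $\langle w_i,w_i\rangle=0$. It is nonzero since $\det a\neq0$, so it does not lie in $L$. Thus $w_i$ defines a nonzero $L$-invariant vector of $N$. We show that $n_0>0$ for each possible rank of $m$.

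\paragraph{Rank zero.}
Here $L$ is abelian, and $N^*$ is a finite-dimensional module over $\C[p_1,p_2,p_3]$. The numbers $b_k=\dim H^k(L,N)$ for $k=0,1$ are the numbers of generators and relations in a minimal presentation of its localization at the origin. We have $b_0>0$. The maximal minors of the $b_0\times b_1$ presentation matrix vanish only at the origin, so they generate an ideal of height three. A proper ideal of such minors has height at most $b_1-b_0+1$ \cite{en}. Hence $b_1\geq b_0+2$.

The cocycles therefore form a space of dimension $n-b_0+b_1\geq n+2$. Equation (\ref{k2}) is one more condition, so $\dim\K_0\geq n+1$, and (\ref{count}) gives $n_0>0$.

\paragraph{Rank one.}
Let $m_1\neq0$, so that $L$ is a Heisenberg algebra with centre $\C p_1$. Let $N_0\subset N$ be the kernel of $p_1$, of dimension $d$. The operators $p_2$ and $p_3$ commute on $N_0$ and have a common null vector. So they have a common left null vector, and the map
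\begin{equation}
N_0\oplus N_0\to N_0\ ,\qquad(\varphi_2,\varphi_3)\mapsto[\varphi_2,p_3]+[p_2,\varphi_3]
\end{equation}
is not onto. Its kernel gives at least $d+1$ independent cocycles with $\varphi_1=0$.

From (\ref{key}) we have $m_1w_2=[p_3,w_1]$ and $m_1w_3=[w_1,p_2]$. These cocycles thus obey
\begin{equation}
m_1\ell(\varphi)=w_1\cdot\big([\varphi_2,p_3]+[p_2,\varphi_3]\big)=0\ .
\end{equation}
The coboundaries supply $n-d$ further solutions with independent $\varphi_1$. Again $\dim\K_0\geq n+1$.

\paragraph{Rank two.}
Let $m_1m_2\neq0$ and $m_3=0$. Then $L$ has trivial centre, and $\mathfrak a=[L,L]$ is spanned by $p_1,p_2$. Let $N_0$ now be the common kernel of $p_1$ and $p_2$ in $N$, of dimension $d$. For $y\in N_0$, the vector $\varphi=(0,0,y)$ is a cocycle, and $m_1\ell(\varphi)=w_1\cdot[p_2,y]=0$. The coboundaries supply $n-d$ further solutions with independent $(\varphi_1,\varphi_2)$. So $\dim\K_0\geq n$.

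Suppose that $n_0=0$. Then (\ref{count}) forces $\mathfrak s=\ad L$. For $j=1,2$, (\ref{key}) gives
\begin{equation}
m_j[w_3,p_j]'=[w_3,w_j]=0\ ,\qquad m_j[w_j,p_j]'=[w_j,w_j]=0\ .
\end{equation}
The Jacobi identity $\sum_i[w_i,p_i]'=0$ then yields $[w_3,p_3]'=0$. So $\ad'w_3$ annihilates $L$. It belongs to $\mathfrak s=\ad L$, and therefore vanishes. Hence $\g_\C$ annihilates $w_3$, and also $\bar w_3$. In particular $\bar w_3\cdot\mathfrak a=0$, which means $a_{31}=a_{32}=0$. We conclude that $a_{33}\neq0$.

On the other hand, the solution $\varphi=(0,0,w_3)$ must be a gauge direction. So there are $Y\in\g_\C$ and a linear map $A:L\to L$ with $Yp_i=Ap_i+\delta_{i3}w_3$. As $w_3$ is central, $A$ is a derivation of $L$. Since $\ad p_3$ is invertible on $\mathfrak a$, every derivation maps $L$ into $\mathfrak a$. Then
\begin{equation}
0=Yw_3=Y[p_1,p_2]'=(\tr A)\,w_3\ ,\qquad 0={\cal P}(Y)=\tr A+a_{33}\ .
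\end{equation}
These equations give $a_{33}=0$, a contradiction.

\subsubsection{The criterion at maximal rank}\label{smax}

If $\det m\neq0$, then $L\simeq\mathfrak{sl}(2,\C)$. Rescaling the $p_i$ gives a basis with
\begin{equation}
[J_i,J_j]=\epsilon_{ijk}J_k\ ,\qquad h_{ij}\equiv\langle J_i,J_j\rangle=h_i\delta_{ij}\ ,\qquad h_i>0\ .
\end{equation}
Let $B=[L,\V]$ be the sum of the nontrivial irreducible $L$-submodules of $\V$. The Casimir operator is invertible on $B$, so we can define there
\begin{equation}
\tau=\Big(\sum_i\ad J_i\,\ad'J_i\Big)\Big(\sum_i\ad J_i\,\ad J_i\Big)^{-1}.
\end{equation}
This operator commutes with $L$. By (\ref{anti}) it satisfies
\begin{equation}
[x,b]'=[x,\tau b]\qquad(x\in\V,\ b\in B)\ .\label{tau}
\end{equation}
Antisymmetry of $\bar\F$ gives $\F(x,\tau b,b')=\F(x,b,\tau b')$. Taking $x\in L$ shows that $\tau$ is symmetric. For a semisimple gauging, the eigenvalues of $\tau$ encode the duality angles of the factors that meet $B$.

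By $L$-invariance, $\tau^rJ_i\cdot J_j=\mu_r\delta_{ij}$ for some numbers $\mu_r$. Since $w_i=\tau v_i$, the isotropy of $L$ and (\ref{vac}) give
\begin{equation}
\mu_0=\mu_1=0\ ,\qquad\Delta=3\mu_2\det m\ .\label{mus}
\end{equation}

Whitehead's lemma states that $H^1(L,N)=0$ for semisimple $L$. Thus every solution of (\ref{k1}) with $z=0$ is a gauge direction. For $z\neq0$, a particular solution is $\varphi_i=-z\,\tau p_i$, and it has $\ell(\varphi)=-z\Delta$. It is not a gauge direction, because $\g$ does not act on $s$. Hence $n_0=0$ if $\Delta\neq0$, and $n_0=1$ if $\Delta=0$.

The matrix $(\mu_{r+r'})_{r,r'=0,1,2}$ has determinant $-\mu_2^3$. In a fully stabilized vacuum, the nine vectors $J_i,\tau J_i,\tau^2J_i$ therefore span a nondegenerate subspace, and $n\geq3$. An example with $n=3$ is given in Section \ref{sex}. Adding neutral vector multiplets changes neither $m$ nor $\Delta$, so it extends to all $n\geq3$. This proves Theorem \ref{t1}.

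The proportional gaugings excluded in \cite{amnr} have $\tau\propto1$. We now see that the minimal polynomial of $\tau$ must have degree at least three, so two distinct duality angles are not enough either.

\subsubsection{The orbifold truncation}

The orbifold keeps only seven chiral fields, and one might expect them to be easier to stabilize than the scalars of the parent theory. They are not.

\begin{thm}\label{t2}
Let the 128 fluxes obey (\ref{qc}). A solution of $W=dW=0$ for (\ref{W7}) gives mass to all seven moduli if and only if it is a fully stabilized $\N=1$ vacuum of the parent $\N=4$ theory.
\end{thm}

To prove this, note that both brackets vanish on $\V_i\times\V_i$. So $D=0$, and (\ref{vac}) holds with diagonal $m$ and $a$. The massless moduli are the solutions of (\ref{k1}) and (\ref{k2}) with $\varphi_i\in N_i\equiv N\cap\V_i$.

If $\det m\neq0$, then $\det a\neq0$ and Section \ref{smax} applies. No nonzero coboundary is $\Gamma$-invariant, since $N$ has no invariant vector. The solution $\varphi_i=-z\tau p_i$ is invariant. Both theories are thus fully stabilized exactly when $\Delta\neq0$.

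It remains to find a massless modulus when $m_3=0$, where now $a$ may be degenerate. For $y\in N_3$ put $Y=\ad y+z\ad'p_3$, so that $Yp_3=0$. The vector $(z;0,0,y)$ is massless if
\begin{equation}
Yp_1\in L\ ,\qquad Yp_2\in L\ ,\qquad zw_3=0\ ,\qquad w_3\cdot y=0\ .
\end{equation}
After relabelling, there are four cases.
\begin{enumerate}
\item $m_1\neq0$ and $w_3\neq0$. Take $z=0$ and $y=\omega_3$. This works because $w_3$ is central and $m_1w_3\cdot w_3=[w_1,p_2]\cdot w_3=0$.
\item $m_1\neq0$ and $w_3=0$. The condition $Yp_2\in L$ imposes two equations on the three unknowns $(z,y)$. It implies $m_1Yp_1=[Yp_2,p_3]\in L$.
\item $m=0$ and at least two $w_i$ are nonzero. Each gives a cocycle $\varphi_j=\delta_{ij}\omega_i$, and some nonzero combination has $\ell=0$.
\item $m=0$ and $w_3=0$. We are done if the map $(z,y)\mapsto(Yp_1,Yp_2)\in N_2\oplus N_1$ has a kernel. Otherwise one of its two components is onto. Since $[Yp_j,p_3]=Y[p_j,p_3]=0$, we get $\F(N_1,N_2,p_3)=0$. The quadratic form (\ref{W2}) in seven variables then vanishes on the four-dimensional space $N_1\oplus N_2$, so it is degenerate.
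\end{enumerate}
This proves Theorem \ref{t2}.

\subsubsection{The allowed region of the parameter space}\label{slist}

We now describe two families of solutions by giving $\F$ and a basis $J_i$ of $L$. In both, $\V$ is an orthogonal sum of blocks on which (\ref{qc}) is immediate, and $[J_i,\bar J_i]=0$ for each $i$, so $D=0$. By (\ref{mus}) we only need $h_i>0$, $\mu_0=\mu_1=0$ and $\mu_2\neq0$.

\paragraph{Family I.}
Take real orthonormal vectors $e^a_i$, with $i=1,2,3$ and $a=1,2,3$. For $n=6$ include also $a=0$. Their norms are $\eta^a_i=-1$ if $a=0$ or $a=i$, and $\eta^a_i=+1$ otherwise. Let ${\cal A}=\{1,2,3\}$ or $\{0,1,2,3\}$, and set
\begin{equation}
\F(e^a_1,e^a_2,e^a_3)=\lambda_a\ ,\qquad J_i=\sum_{a\in{\cal A}}\lambda_a^{-1}c^a_i\,e^a_i\ ,
\end{equation}
with all other independent components of $\F$ zero. Here $c^0_i=-1$, $c^i_i=1$, and $c^a_i=\ii$ otherwise. With $r_a=|\lambda_a|^{-2}$ and $\zeta_a=\bar\lambda_a/\lambda_a$, one finds $\mu_k=-\sum_{\cal A}r_a\zeta_a^{k+1}$. The family is defined by
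\begin{equation}
\sum_{a\in{\cal A}}r_a\zeta_a=\sum_{a\in{\cal A}}r_a\zeta_a^2=0\ ,\qquad
h_i=\sum_{a\in{\cal A}}\eta^a_ir_a>0\ .\label{famI}
\end{equation}

The equalities say that the vectors $(\sqrt{r_a}\,\zeta_a^k)_{a\in{\cal A}}$, $k=0,1,2$, which have equal length, are orthogonal. For ${\cal A}=\{1,2,3\}$ this forces equal $r_a$, and $\zeta_a$ at the vertices of an equilateral triangle. Then $\mu_2\neq0$, and $\lambda_0$ is arbitrary. For ${\cal A}=\{0,1,2,3\}$, $\mu_2=0$ would likewise force four equal $r_a$, contradicting $h_i>0$. This branch is not empty: split the weight $r_1$ of the previous solution into two unequal parts and assign the smaller to $a=0$.

The gauge group is $SO(2,1)^3$ if $\lambda_0=0$, and $SO(2,1)^3\times SO(3)$ otherwise.

\paragraph{Family II.}
Here $n=6$. Let $M$ be the complexification of one of the real algebras $\R\oplus\R$, $\R[\varepsilon]/(\varepsilon^2)$ or $\C$, with conjugation $x\mapsto x^*$. Choose a real linear functional $\nu$ such that $\nu(1)>0$ and $\nu(xy^*)$ has signature $(1,1)$. Choose $\zeta\in M$, not a multiple of 1, with $\zeta\zeta^*=1$. On $\C^3\otimes M$ define
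\begin{equation}
xe_i\cdot ye_j=\delta_{ij}\nu(\zeta xy)\ ,\qquad
\overline{xe_i}=x^*\zeta^{-1}e_i\ ,\qquad
[xe_i,ye_j]=\epsilon_{ijk}\,xy\,e_k\ .
\end{equation}
The primed bracket is then $\zeta$ times the unprimed one.

Add a space $E\simeq\C^3$ with orthonormal basis $k_i$, and its conjugate $\bar E$, orthogonal to it. On $E\oplus\bar E$ the gauging is fixed by
\begin{equation}
\F(k_1,k_2,k_3)=\lambda\ ,\quad\bar\F(k_1,k_2,k_3)=\kappa\lambda\ ,\qquad
\lambda^{-2}=-\nu(\zeta)\ ,\quad\kappa=\frac{\nu(\zeta^2)}{\nu(\zeta)}\ ,\label{famII}
\end{equation}
with no mixed components. Note that $\nu(\zeta)\neq0$, since otherwise $\nu(xy^*)$ would be positive definite.

Take $J_i=e_i+\lambda^{-1}k_i$. Then $h_i=\nu(1)$ and $\mu_r=\nu(\zeta^{r+1})-\nu(\zeta)\kappa^r$, so $\mu_0=\mu_1=0$. Moreover $\nu(\zeta)\mu_2$ is the determinant of the nondegenerate form $\nu(\zeta xy)$ in the basis $1,\zeta$, so $\mu_2\neq0$. For the three choices of $M$, the gauge group is the product of $SO(3,1)$ with $SO(4)$, $ISO(3)$ and $SO(3,1)$ respectively. These vacua are invariant under $SO(3)$ rotations of the index $i$, and are therefore isotropic.

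\begin{thm}\label{t3}
For $n\leq6$, the fully stabilized $\N=1$ Minkowski vacua are exactly Families I and II, up to $SL(2,\R)\times O(6,n)$.
\end{thm}

Completeness is proved in Appendix \ref{app}. For $n=6$ every vacuum in the list belongs to the orbifold model, with $\V_i$ spanned by the vectors that carry the index $i$. By Theorem \ref{t2}, the list is therefore complete for the orbifold as well.

The list also shows why these vacua escape the Minkowski no-go argument of \cite{amnr}. Without primed fluxes, $\V$ has a six-dimensional isotropic ideal. Each vacuum above has a nondegenerate three-dimensional simple ideal. An isotropic ideal must be orthogonal to it, and so has dimension at most four. Primed fluxes are thus present in every duality frame.

\subsection{Explicit vacua}\label{sex}

\subsubsection{Minkowski}

Let $\varrho=e^{2\pi\ii/3}$.

\paragraph{An $SO(2,1)^3$ vacuum.}
In the variables (\ref{abc}), take
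\begin{equation}
W_{\rm I}=\alpha_1\gamma_2\beta_3+s\,\beta_1\alpha_2\gamma_3-(1+s)\,\gamma_1\beta_2\alpha_3\ .\label{WI}
\end{equation}
The fluxes are integers. The three terms are volume forms of mutually orthogonal 3-planes, so (\ref{qc}) holds. The vacuum is
\begin{equation}
s=\varrho\ ,\qquad t_j=u_j=\tfrac12(\sqrt3-1)(\ii-1)\ .
\end{equation}
There the normalized $p_j$ all have components $(\ii,\varrho^2,\varrho,0)$. Each of the three monomials equals $\ii$, so $W=\partial_sW=0$. The gradient with respect to $(\alpha_j,\beta_j,\gamma_j)$ is $\ii\varrho^{j-1}(-\alpha_j,\beta_j,\gamma_j)$. This is (\ref{vac}) with $m_j=\ii\varrho^{j-1}$.

Insert $\varphi_j=\varrho^{j-1}x_j(\sqrt3,-1,1,0)+y_j(0,0,0,1)$ in (\ref{W2}). The fields $z,x_j,y_j$ are canonically normalized, and
\begin{equation}
W^{(2)}=\sqrt3\,z\sum_jx_j+\frac{\ii}2\sum_jx_j^2-\ii\sum_{j<k}x_jx_k+\frac12\sum_jm_jy_j^2\ .
\end{equation}
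Up to a common factor, the masses of the seven moduli are
\begin{equation}
1\ ,\quad1\ ,\quad1\ ,\quad2\ ,\quad2\ ,\quad\tfrac12(\sqrt{37}-1)\ ,\quad\tfrac12(\sqrt{37}+1)\ .
\end{equation}

The $\delta_j$ do not appear in (\ref{WI}), so this vacuum already exists for $n=3$. In that theory $L$ is a diagonal subalgebra of $\mathfrak{sl}(2,\C)^3$, and $\mathfrak s=\ad L$. An unbroken gauge generator would be a real element of $\mathfrak s$. There is none, because $\ad'\bar p$ moves $L$ for every $p\neq0$. All nine vectors are therefore massive. By supersymmetry, {\it the only massless fields are the graviton and one gravitino}.

\paragraph{An isotropic $ISO(3)\times SO(3,1)$ vacuum.}
With $q_i=t_iu_i$, take
\begin{align}
W_{\rm II}={}&8\,(t_1t_2u_3+t_1u_2t_3+u_1t_2t_3-s\,t_1t_2t_3)\nonumber\\
&+(2s-3)\Big(1-3\sum_{i<j}q_iq_j\Big)+3\sum_iq_i-9\,q_1q_2q_3\ .\label{WII}
\end{align}
The first line is the block $\mathfrak{so}(3)\otimes\R[\varepsilon]/(\varepsilon^2)$. The second line equals
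\begin{equation}
\sum_{c=\pm\ii\sqrt3}\Big(s-\frac{3+c}2\Big)\prod_i(1+c\,q_i)\ ,
\end{equation}
which is the block $E\oplus\bar E$. So (\ref{qc}) holds. Substitution shows that $W=dW=0$ at
\begin{equation}
s=\frac12+\frac{\ii}{2\sqrt3}\ ,\qquad t_i=\varrho\ ,\qquad u_i=s-1\ ,\qquad q_i=-\frac{\ii}{\sqrt3}\ .
\end{equation}
The derivative of the trilinear form (\ref{W7}) with respect to the third entry of $p_i$ is $8\varrho^2$, so $\det m\neq0$. The only possible massless mode, $\varphi_i=-z\tau p_i$, is isotropic. The isotropic Hessian in $(s,t,q)$ has determinant of modulus $6912\sqrt3$, so the vacuum is fully stabilized.

\paragraph{Charges and couplings.}
The $t$-independent parts of (\ref{WI}) and (\ref{WII}) are $u_3+su_1-(1+s)u_2$ and $2s-3$. Hence $F_3\wedge H_3=0$ in both examples. For positive integers $k,l$, the replacement $W\to k\,l^3\,W(s/k,t_i/l,u_i)$ preserves this property, the constraints and the integrality of the fluxes. It multiplies the vacuum values of $S$ and $T_i$ by $k$ and $l$. Taking $l\gg k\gg1$ meets the weak coupling and large volume conditions of \cite{amnr}.

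\subsubsection{Anti de Sitter}

For a large integer $k$, consider
\begin{equation}
W_k=k\,W_{\rm I}+\gamma_1\beta_2\alpha_3\ .
\end{equation}
This is again an $SO(2,1)^3$ gauging with integer fluxes. The Hessian of $W_{\rm I}$ is invertible, so the implicit function theorem gives a supersymmetric vacuum of $W_k$ at a distance $O(1/k)$ from the original one. By $\Gamma$-invariance it is a supersymmetric vacuum of the $\N=4$ theory. By continuity, all physical scalars, three gravitini and nine vectors have masses of order $k$, while $W_k=O(1)$ at the vacuum.

This vacuum is not Minkowski. If it were, Theorem \ref{t3} and (\ref{famI}) would require $\lambda_1\pm\lambda_2\pm\lambda_3=0$. That is impossible for $\lambda\propto(k,\,ks,\,1-k-ks)$ with $s$ non-real. We obtain $\N=1$ AdS vacua in which these masses, multiplied by the AdS radius, grow at least linearly in $k$. For $n=3$, only pure $\N=1$ AdS supergravity remains at low energies.

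\section{Summary and open problems}\label{s5}

The $\N=4$ constraints are compatible with complete moduli stabilization in supersymmetric Minkowski space. Equation (\ref{crit}) is the exact condition for an $\N=1$ vacuum, for any number of vector multiplets, and three multiplets are necessary and sufficient. For $n\leq6$ the solutions form the two families of Section \ref{slist}. These also exhaust the fully stabilized supersymmetric Minkowski vacua of the $\Z_2\times\Z_2$ orientifold with fluxes obeying (\ref{qc}).

These are statements about classical four-dimensional supergravity. The vacua need primed fluxes, and both explicit examples violate the $\N=8$ condition $f_{\alpha MNP}f_\beta{}^{MNP}=0$ of \cite{amnr,halve}. We have not constructed a ten-dimensional or worldsheet description, so there is no conflict with the conjecture of \cite{ahm}. Large values of $S$ and $T_i$ do not by themselves control corrections in such backgrounds, and twisted sectors have not been included.

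We have not treated gaugings with $\xi_{\alpha M}\neq0$, or fluxes with net seven-brane charge. For $n>6$ the criterion holds, but the list of its solutions remains open.

\appendix

\section{Completeness of the list}\label{app}

Consider a fully stabilized $\N=1$ Minkowski vacuum with $n\leq6$. We use the notation of Section \ref{smax}. The word ideal refers to both brackets.

\subsection{Decomposition of $\V$}

The vectors $J_i,\tau J_i,\tau^2J_i$ span a nondegenerate sum of three $L$-triplets. Its complement is an orthogonal representation of dimension at most three, so it is trivial or a triplet. Hence $\V=B\oplus C$, where $B$ consists of three or four triplets and $C$ is the centralizer of $L$.

If $C\neq0$, then $B$ is generated from $L$ by the two brackets. The derivations $\ad c$, $c\in C$, therefore annihilate $B$, and by (\ref{tau}) so do the $\ad'c$. Thus $B$ and $C$ are orthogonal ideals. There are two cases.

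\begin{itemize}
\item {\it Case I: $\bar C=C$.} Put $B_0=B$. It is real and contains $L\oplus\bar L$, so it has six positive directions.
\item {\it Case II: $\bar C\neq C$.} The brackets cannot both vanish on $C$, for then $C$ would be their common centre, which is real. So $n=6$, and $C$ is a three-dimensional simple ideal. Then $E=\bar C$ is a different simple ideal, hence orthogonal to $C$ and contained in $B$. The space $E\oplus\bar E$ has signature $(3,3)$, and $E$ is null for the Hermitian form. Put $B_0=(E\oplus\bar E)^\perp$. It is real, consists of two triplets and has signature $(3,3)$.
\end{itemize}

We keep the name $J_i$ for the components of $J_i$ in $B_0$. In both cases their Hermitian Gram matrix is $h$.

\subsection{The real structure of $B_0$}

Write $B_0=\C^3\otimes M$, with $M$ the multiplicity space. The only $L$-invariant tensors with two or three triplet indices are $\delta$ and $\epsilon$. Therefore
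\begin{equation}
[xJ_i,yJ_j]=\epsilon_{ijk}\,xy\,J_k\ ,\qquad xJ_i\cdot yJ_j=\delta_{ij}\,\mu(xy)\ ,
\end{equation}
for a commutative unital product on $M$ and a functional $\mu$. The Jacobi identity makes the product associative. By (\ref{tau}) and the antisymmetry of the primed bracket, $\tau$ is multiplication by an element of $M$.

It follows that $M$ is the commutant of $\g_\C$ on $B_0$. So complex conjugation induces an antilinear involution $x\mapsto x^*$ of $M$. Conjugating (\ref{tau}) gives $\tau\tau^*=1$, and then $b\mapsto\tau\bar b$ is an antilinear involutive automorphism of the unprimed bracket. Automorphisms of the cross product are special orthogonal matrices. Hence
\begin{equation}
\bar J_i=\tau^{-1}O_{ij}J_j\ ,\qquad O\in SO(3,M)\ ,\qquad O^*O=1\ ,
\end{equation}
where $*$ acts on the entries of $O$.

The condition $D=\sum_ih_i^{-1}[J_i,\bar J_i]=0$ says that $h^{-1}O$ is symmetric, that is, $h^{-1}O=O^{-1}h^{-1}$. Then $(h^{-1}O)^2=h^{-2}$, so $O$ commutes with $h^2$. Since $h$ is positive, $O$ commutes with $h$. Therefore $O=O^T=O^{-1}=O^*$.

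Define $\nu(x)=\mu(\tau^{-1}x)$. Reality of the metric gives $\nu(x^*)=\overline{\nu(x)}$, and
\begin{equation}
\langle xJ_i,yJ_j\rangle=\nu(xy^*O_{ij})\ ,\qquad h=\nu(O)\ .\label{herm}
\end{equation}
The algebra $M$ is a product of local algebras. On each of them, the symmetric projector $(1+O)/2$ has rank three or one. So on each local factor
\begin{equation}
O=1\qquad\hbox{or}\qquad O=2\hat n\hat n^T-1\ ,\quad\hat n^T\hat n=1\ .\label{types}
\end{equation}

\subsection{Case I}

The equations $\mu_0=\mu_1=0$ read $\nu(\tau)=\nu(\tau^2)=0$. So the nondegenerate Hermitian form ${\cal Q}(x,y)=\nu(xy^*)$ equals $\nu(1)$ times the identity on the independent elements $1,\tau,\tau^2$. Since $\dim M\leq4$, we must have $\nu(1)\neq0$.

If $\dim M=3$, then ${\cal Q}$ is definite. If $\dim M=4$, the form (\ref{herm}) has signature $(6,6)$, so its determinant is positive. In a real basis of $M$ this determinant is $(\det{\cal Q})^3$, because $\det O=1$. Hence ${\cal Q}$ is again definite.

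Multiplication operators are normal with respect to ${\cal Q}$. Thus $M=\C^3$ or $\C^4$, with componentwise conjugation. Write
\begin{equation}
\tau=(\zeta_a)\ ,\quad|\zeta_a|=1\ ,\qquad\nu(x)=\pm\sum_ar_ax_a\ ,\quad r_a>0\ .
\end{equation}
With the upper sign, the two types in (\ref{types}) contribute three positive directions and one, respectively. With the lower sign they contribute zero and two. The total is six. For either sign, there are therefore three factors $a=1,2,3$ of the second type and at most one factor $a=0$ of the first. That factor must be present for the upper sign. Setting $r_0=0$ when it is absent,
\begin{equation}
h=\pm\Big(r_0+\sum_{a=1}^3r_a(2\hat n_a\hat n_a^T-1)\Big)\ .
\end{equation}

The real unit vectors $\hat n_a$ are eigenvectors of $h$, since $O$ commutes with $h$. If they were dependent, $h$ would have the eigenvalue $\pm(r_0-r_1-r_2-r_3)$. For the upper sign this is not positive, because $\sum_ar_a\zeta_a=0$. For the lower sign it is at least $\tr h$. Both contradict $h>0$.

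So the $\hat n_a$ are independent eigenvectors of $\sum_ar_a\hat n_a\hat n_a^T$, which forces them to be orthogonal. A real rotation of the $J_i$ makes them the coordinate axes. Then
\begin{equation}
h_1=\pm(r_0+r_1-r_2-r_3)\ ,\qquad\hbox{and cyclically in }1,2,3\ .
\end{equation}

We now exclude the upper sign. Normalize $\sum_ar_a=1$. The three vectors with components $\sqrt{r_a}$, $\sqrt{2r_a}\,{\rm Re}\,\zeta_a$ and $\sqrt{2r_a}\,{\rm Im}\,\zeta_a$ are orthonormal in $\R^4$. Complete them to an orthonormal basis with a vector $d_a$, so that $3r_a+d_a^2=1$. The numbers $z_a=(\sqrt{3r_a}+\ii d_a)^2$ satisfy
\begin{equation}
|z_a|=1\ ,\qquad\sum_az_a=2\ ,\qquad{\rm Re}\,z_a=6r_a-1\ .
\end{equation}
Put $X_i+\ii Y_i=z_0+z_i-1$, so that $X_i=3h_i$. The equation $|z_0|^2+|z_1|^2=|z_2|^2+|z_3|^2$ and its permutations become
\begin{equation}
Y_2Y_3=-X_1-X_2X_3\ ,\qquad\hbox{and cyclically}\ .
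\end{equation}
If all $h_i$ were positive, then $Y_1Y_2$, $Y_2Y_3$ and $Y_3Y_1$ would all be negative. This is impossible, since their product is a square.

The lower sign therefore holds. Define $\lambda_a$ by $\lambda_a^{-2}=r_a\zeta_a$. The component of $\lambda_aJ_i$ in the $a$-th factor has square $-1$. It is real if $O_{ii}=1$ on that factor, and imaginary otherwise. These components are the vectors $c^a_ie^a_i$ of Family I, and (\ref{famI}) holds. If $\dim M=3$, the ideal $C$ is negative definite of dimension $n-3$. It can carry only the $SO(3)$ gauging $\lambda_0$, and only when $n=6$. This is Family I.

\subsection{Case II}

Now $\dim M=2$, and we show that $O=1$.

Suppose that every local factor is of the second type in (\ref{types}). The equation $\hat n^Tv=0$ in $M$ imposes two linear conditions on $v\in\C^3$, so it has a nonzero solution. Then $hv=-\nu(1)v$, while $\tr h=-\nu(1)$. This contradicts $h>0$.

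Suppose instead that there is one factor of each type. Since $O^*=O$, both factors are real. The first contributes zero or three positive directions, and the second one or two. Their sum cannot be three.

Hence $O=1$. By (\ref{herm}), $\nu(1)>0$ and $\nu(xy^*)$ has signature $(1,1)$. Call $\zeta$ the value of $\tau$ on $B_0$. On the triplet $E$, $\tau$ is a number $\kappa$, and the components of the $J_i$ are $\lambda^{-1}k_i$ for an orthonormal basis $k_i$ with $\F(k_1,k_2,k_3)=\lambda$. The equations $\mu_0=\mu_1=0$ give (\ref{famII}). Finally, $\mu_2\neq0$ requires that $\zeta$ is not a multiple of 1. This is Family II, and Theorem \ref{t3} is proved.

\end{document}
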